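\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\hx}{{\hat x}}
\newcommand{\hz}{{\hat z}}
\newcommand{\hX}{{\hat X}}
\newcommand{\hT}{\hat T}
\newcommand{\hXmax}{\hX_{max}}
\newcommand{\nuW}{\nu_W}
\newcommand{\nuWG}{\nu_W^G}
\newcommand{\MW}{\cM_W}
\newcommand{\MWG}{\cM_W^G}
\newcommand{\DW}{\cM_W^{\leqslant}}
\newcommand{\piG}{\pi^G}
\newcommand{\piH}{\pi^H}
\newcommand{\0}{\underline 0}
\newcommand{\dL}{\mathrm{dens}(\LL)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

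\begin{document}

\title{Weak model sets of maximal density: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak model set with compact window has maximal density if it has as many points per volume as the measure of its window allows. Keller and Richard showed that such a set is generic for the Mirsky measure, so that its hull has pure point dynamical spectrum and its pattern frequencies can be read off from the window. We give a short proof of this theorem. A local point count is split into three monotone terms, one of which yields the Laplace functional. The portmanteau theorem bounds the average of each term from above, and maximal density forces all three bounds to be attained.
\end{abstract}

\section{Introduction}

Consider a lattice $\LL$ in the product of two locally compact second countable abelian groups $G$ and $H$, together with a compact window $W\subseteq H$. If one cuts a coset of $\LL$ with the strip $G\times W$ and projects the result to $G$, one obtains a weak model set. These sets are thus parametrised by the torus $\hX=(G\times H)/\LL$, and the image of Haar measure under the parametrisation is known as the Mirsky measure. The upper density of a weak model set is at most $\dL\cdot m_H(W)$ \cite[Prop.~3.4]{HR}. The square-free integers and the visible lattice points are examples whose density attains this bound, see \cite{BHS,KR}.

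For regular model sets, pure point dynamical spectrum is due to Schlottmann \cite{Schl}. Moody \cite{Moody} proved that, for any compact window, almost every torus parameter gives maximal density. The main theorem of Keller and Richard \cite[Thm.~5, Cors.~5 and~6, Rem.~3.12]{KR} concerns \emph{every} parameter of maximal density: the configuration is generic for the Mirsky measure, its hull carries this measure and has pure point dynamical spectrum, and its pattern frequencies are given by an explicit formula. Baake, Huck and Strungaru \cite{BHS} obtained closely related results at the same time.

The substantial point is genericity, for which we know of three routes. In \cite{KR}, the Mirsky measure is first shown to be the only ergodic measure of maximal density, by means of Moody's theorem and the pointwise ergodic theorem. This is then used to identify the limit points of the empirical measures, which need not be ergodic a priori. In \cite{BHS}, the window is approximated from outside, a measure is built from the patch frequencies and shown to be ergodic, and the dynamical spectrum is inferred from the diffraction. Lenz, Spindeler and Strungaru \cite{LSS} deduce Besicovitch almost periodicity from maximal density. That step is short, and genericity then comes from their general theory of Besicovitch almost periodic measures; see also \cite{S20,KRS}.

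In this note we get genericity directly from the identity
\begin{equation}\label{eq:split}
\nu(\psi)\;=\;\nu(\psi-c)\;+\;\big(\nu(c)+e^{-\nu(c)}\big)\;+\;\big(-e^{-\nu(c)}\big)
\end{equation}
for a configuration $\nu$ and test functions $0\leqslant c\leqslant\psi$, where $\psi$ depends on the $G$-coordinate only. Each of the three terms increases with $\nu$. As $W$ is closed, each is therefore upper semicontinuous on the torus, and its orbit averages are asymptotically at most its Mirsky integral. Maximal density says that nothing is lost in the sum, so nothing is lost in the last term. But the integrals of $e^{-\nu(c)}$ determine a probability measure. In this way
\begin{itemize}
\item no approximation of the window, no diffraction theory and no almost periodicity are needed,
\item invariant measures on configurations other than the Mirsky measure play no role, and its variational characterisation turns from a tool into a consequence (Corollary~\ref{cor}),
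\item the pointwise ergodic theorem is needed only for assertions about almost all points, and everything else holds along arbitrary van Hove sequences.
\end{itemize}

Our contribution is this argument, not the statements. Its principle, that monotonicity turns equality of densities into equality of distributions, is borrowed from the uniqueness proof of Lebowitz and Martin-L\"of for the Ising model \cite{LML}. As far as we recall, saturated upper bounds also serve in \cite{BHS} to treat unions and intersections of windows. Laplace functionals are a standard tool for point processes \cite{Kal}. Working in $G\times H$, the semicontinuity of the parametrisation, and the passage from genericity to hulls and spectra are ideas of \cite{KR}. What we need of them is proved below.

The next section fixes the setting. Section~\ref{sec:main} states the results, and Section~\ref{sec:example} explains a sign convention by an example. Two lemmas in Section~\ref{sec:basics} prepare the proof of genericity in Section~\ref{sec:generic}. The remaining assertions are derived in Section~\ref{sec:hulls}.

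\section{The setting}

\subsection{Assumptions and notations}
We write $\mu(f)=\int f\,d\mu$, and $C_c^+$ stands for non-negative continuous functions of compact support.
\begin{enumerate}[(1)]
\item The groups $G$, $H$ are locally compact, second countable and abelian. Their Haar measures are $m_G$, $m_H$, and the coordinates of $y\in G\times H$ are $y_G=\piG(y)$ and $y_H=\piH(y)$.
\item $\LL$ is a discrete cocompact subgroup of $G\times H$ that projects injectively to $G$ and densely to $H$. Its reciprocal covolume is $\dL$. The window $W\subseteq H$ is compact, and $D:=\dL\cdot m_H(W)$.
\item The compact group $\hX=(G\times H)/\LL$ has normalised Haar measure $m_\hX$ and carries the action $\hT_g\hx=(g,0)+\hx$. Its points are regarded as subsets of $G\times H$.
\item $(A_n)_n$ is a fixed \emph{van Hove sequence}: the $A_n\subseteq G$ are compact of positive measure, and $m_G(\partial^KA_n)=o(m_G(A_n))$ for all compact $K\subseteq G$, where
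\[
\partial^KA=\big((K+A)\setminus\inn(A)\big)\cup\big((-K+\overline{G\setminus A})\cap A\big)\ .
\]
It is \emph{tempered} if $m_G\big(\bigcup_{k<n}(A_n-A_k)\big)=O(m_G(A_n))$. We assume this only where we say so.
\end{enumerate}

\subsection{Consequences of the assumptions}\label{sec:facts}
The following facts are standard.
\begin{enumerate}[(1)]
\item A $\hT$-invariant probability measure on $\hX$ is invariant under the image of $G\times\piH(\LL)$, which is a dense subgroup. Hence it equals $m_\hX$. In particular $m_\hX$ is ergodic.
\item Let $m_{n,\hx}:=\frac1{m_G(A_n)}\int_{A_n}\delta_{\hT_{-g}\hx}\,dm_G(g)$. As $A_n\triangle(g+A_n)\subseteq\partial^{\{g,-g\}}A_n$, all weak limit points of these measures are invariant, so $m_{n,\hx}\to m_\hX$ for every $\hx$. By the portmanteau theorem,
\begin{equation}\label{eq:portmanteau}
\limsup_{n\to\infty}m_{n,\hx}(u)\leqslant m_\hX(u)\quad\text{for all bounded upper semicontinuous }u:\hX\to\R\ .
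\end{equation}
\item The spaces $\cM$ and $\cM^G$ of locally finite positive measures on $G\times H$ and on $G$ are Polish in the vague topology. The maps $\nu\mapsto\nu(c)$ with $c\in C_c^+$ separate points and generate the Borel $\sigma$-algebra, and a set on which each of them is bounded is relatively compact \cite[Thm.~A2.3]{Kal}.
\item If $(A_n)_n$ is tempered and $G$ acts ergodically on a standard probability space, preserving the measure, then the averages over $A_n$ of an integrable function converge almost everywhere to its integral \cite[Thm.~1.2]{Lin}. This ergodic theorem is used only for Theorem~\ref{thm:hull}a and Corollary~\ref{cor}a.
\end{enumerate}

\subsection{The objects of interest}
\begin{enumerate}[(1)]
\item The \emph{configuration} with parameter $\hx$ and its projection to $G$ are
\[
\nuW(\hx):=\sum_{y\in\hx}1_W(y_H)\,\delta_y\in\cM\qquad\text{and}\qquad\nuWG(\hx):=\piG_*\nuW(\hx)\in\cM^G\ .
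\]
Let $S_g$ denote translation of measures by $(g,0)$, respectively by $g$. These actions are continuous, and $S_g\circ\nuW=\nuW\circ\hT_g$. The zero measure is $\0$, and $C_W$ is the set of continuity points of $\nuW$.
\item $\MW$ is the closure of $\nuW(\hX)$, and the \emph{hull} $\MW(\hx)$ is the closure of the $S$-orbit of $\nuW(\hx)$. The sets $\MWG$ and $\MWG(\hx)$ are defined likewise from $\nuWG$. We also put
\[
\DW:=\{\nu\in\cM:\nu\leqslant\nuW(\hx)\text{ for some }\hx\in\hX\}\ .
\]
This set is $S$-invariant. By Lemma~\ref{lem:usc} it is compact and contains $\MW$, and $\nuW$ is Borel measurable.
\item The \emph{Mirsky measures} are the $S$-invariant measures $Q:=m_\hX\circ\nuW^{-1}$ and $Q^G:=m_\hX\circ(\nuWG)^{-1}$.
\item For $\nu\in\cM$ let
\[
d_n(\nu):=\frac{\nu(A_n\times H)}{m_G(A_n)}\qquad\text{and}\qquad
Q_{n,\nu}:=\frac1{m_G(A_n)}\int_{A_n}\delta_{S_{-g}\nu}\,dm_G(g)\ ,
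\]
and similarly for $\nu\in\cM^G$, with $\nu(A_n)$ in the numerator. We call $\nu$ \emph{generic} for $P$ if $Q_{n,\nu}\to P$ weakly. The parameters of \emph{maximal density} form the set $\hXmax:=\{\hx\in\hX:d_n(\nuW(\hx))\to D\}$.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Measure theoretic results}

\begin{theorem}[Maximal density and genericity]\label{thm:generic}
Let $\nu\in\DW$, for example $\nu=\nuW(\hx)$. Then $\limsup_n d_n(\nu)\leqslant D$, and the following are equivalent.
\begin{enumerate}[(i)]
\item $d_n(\nu)\to D$.
\item $\nu$ is generic for $Q$.
\item $\piG_*\nu$ is generic for $Q^G$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hulls and their spectrum]\label{thm:hull}\quad
\begin{enumerate}[a)]
\item The set $\hXmax$ is $\hT$-invariant. It has full Haar measure if $(A_n)_n$ is tempered.
\item Every $\hx\in\hXmax$ satisfies $\supp(Q)\subseteq\MW(\hx)$. Equality holds if in addition $\nuW(\hx)\in\supp(Q)$, a condition met by almost all $\hx\in\hX$. Moreover $\overline{\nuW(C_W)}\subseteq\supp(Q)$. The same is true for $Q^G$, $\MWG(\hx)$ and $\nuWG$.
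\item Let $m_H(W)>0$. Then $\nuW$ is a measure theoretic isomorphism from $(\hX,m_\hX,\hT)$ to $(\MW,Q,S)$, and $\nuWG$ is a factor map to $(\MWG,Q^G,S)$. These systems have pure point dynamical spectrum, and the eigenvalues of the factor form a subgroup of those of the torus. For every $\hx\in\hXmax$, all of this holds with the hulls $\MW(\hx)$, $\MWG(\hx)$ in place of $\MW$, $\MWG$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pattern frequencies]\label{thm:patterns}
For $\hx\in\hXmax$ and finite non-empty $\LL_1\subseteq\LL$,
\[
\lim_{n\to\infty}\frac{\card\{y\in A_n\times H:y+\LL_1\subseteq\supp(\nuW(\hx))\}}{m_G(A_n)}
=\dL\cdot m_H\bigg(\bigcap_{\ell\in\LL_1}(W-\ell_H)\bigg)\ .
\]
The numerator equals $\card\{g\in A_n:g+\piG(\LL_1)\subseteq\supp(\nuWG(\hx))\}$.
\end{theorem}

These three theorems comprise \cite[Thm.~5, Cors.~5 and~6, Rem.~3.12]{KR}; for the sign convention see Remark~\ref{rem:sign}. Two further results, compare \cite[Thms.~4 and~2c]{KR}, come as by-products.

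\begin{corollary}\label{cor}
The following holds on $\MW$, and also on $\MWG$.
\begin{enumerate}[a)]
\item Let $(A_n)_n$ be tempered and $P$ an ergodic invariant probability measure. Then $d_n$ converges $P$-a.e.\ to a constant $D_P\leqslant D$, and $D_P=D$ if and only if $P$ is the Mirsky measure.
\item If $m_H(\partial W)=0$, then the Mirsky measure is the only invariant probability measure.
\end{enumerate}
\end{corollary}

\subsection{Remarks and comments}

\begin{remark}[The direction of averaging]\label{rem:sign}
In \cite{KR}, the empirical measures are written with $S_g$ instead of $S_{-g}$, and patterns are translated by $-y$ instead of $y$. For symmetric sets $A_n$ this makes no difference. In general the present sign is the correct one, as in \cite[Rem.~2.4]{KRS}, because it is $S_{-g}$ that brings the point $g\in A_n$ to the origin. Section~\ref{sec:example} shows that the statements can fail with the other sign.
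\end{remark}

\begin{remark}[Non-compact windows]
If $W_0$ is a relatively compact window with closure $W$, then $\nu_{W_0}(\hx)\in\DW$. So Theorem~\ref{thm:generic} also covers maximal density in the sense of \cite{BHS} and \cite[Rem.~3.16]{KR}. For generic elements of $\MWG$ compare \cite{S20}.
\end{remark}

\section{An example}\label{sec:example}

This section only serves to justify Remark~\ref{rem:sign}. Let $G=\Z$, let $H$ be the group of $2$-adic integers with $m_H(H)=1$, and let $\LL=\{(k,k):k\in\Z\}$, so that $\dL=1$. Take the tempered van Hove sequence $A_n=\{0,\dots,n\}$ and the compact window
\[
W=H\setminus\bigcup_{j\geqslant1}(-j+4^jH)\ ,\qquad m_H(W)\geqslant 2/3\ .
\]
If only the first $J$ residue classes are removed, the remaining integers form a periodic set, whose density tends to $m_H(W)$ as $J\to\infty$. The $j$-th class contains at most $2n\cdot4^{-j}$ elements of $A_n$. Hence the parameter $\hat0=\LL$ has maximal density. But $W$ contains no negative integer, so $S_g\nuW(\hat0)\to\0$ as $g\to+\infty$. The averages of $\delta_{S_g\nuW(\hat0)}$ over $A_n$ therefore converge to $\delta_{\0}\neq Q$, and all patterns have frequency zero along $(-A_n)_n$.

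\section{Basic observations}\label{sec:basics}

Let $\cC$ be the set of continuous functions $c:G\times H\to[0,\infty)$ that vanish outside $K\times H$ for some compact $K\subseteq G$. It contains $C_c^+(G\times H)$, and it contains $C_c^+(G)$ if we identify $\psi$ with $\psi\circ\piG$. For $c\in\cC$ put
\[
\phi_c(\nu):=\nu(c)\qquad\text{and}\qquad N_c:=\phi_c\circ\nuW\ .
\]
Multiplication by a cut-off function on $H$ shows that $c$ agrees on $G\times W$ with a function from $C_c^+(G\times H)$. Hence all $\phi_c$, and with them $\piG_*$, are continuous on $\DW$.

\begin{lemma}\label{lem:usc}\quad
\begin{enumerate}[a)]
\item Each $N_c$ is upper semicontinuous and bounded. In particular $\nuW$ is Borel measurable. For $\psi\in C_c^+(G)$ we have $Q(\phi_\psi)=m_\hX(N_\psi)=m_G(\psi)\,D$.
\item $\DW$ is compact, and so contains $\MW$. For $\nu\in\DW\setminus\{\0\}$ there is only one $\hx=:\hat\pi(\nu)$ with $\nu\leqslant\nuW(\hx)$, and $\hat\pi$ is continuous.
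\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $c\cdot1_{G\times W}$ is upper semicontinuous with compact support, and
\[
N_c(x+\LL)=\sum_{\ell\in\LL}(c\cdot1_{G\times W})(x+\ell)
\]
is a locally finite sum. So $N_c\geqslant0$ is upper semicontinuous, and hence bounded on the compact space $\hX$. Integration over a fundamental domain of $\LL$ gives the value of $m_\hX(N_\psi)$.

b) Let $\nu_k\leqslant\nuW(\hx_k)$. Since $\nu_k(c)\leqslant\sup N_c$, the sequence $(\hx_k,\nu_k)_k$ has a convergent subsequence. Along any such subsequence, with limit $(\hx,\nu)$, we get $\nu(c)\leqslant\limsup_kN_c(\hx_k)\leqslant N_c(\hx)$ for all $c\in C_c^+(G\times H)$, that is, $\nu\leqslant\nuW(\hx)$. This proves compactness. If $\nu\ne\0$, such an $\hx$ is unique because distinct cosets are disjoint. Thus $\nu_k\to\nu\neq\0$ implies $\hx_k\to\hat\pi(\nu)$.
\end{proof}

The second lemma is the familiar comparison of counting and averaging, see \cite{Moody} and \cite[Prop.~2.3]{KRS}.

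\begin{lemma}\label{lem:count}
For $\nu\in\DW$ and $\psi\in C_c^+(G)$ we have $Q_{n,\nu}(\phi_\psi)=m_G(\psi)\,d_n(\nu)+o(1)$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
Q_{n,\nu}(\phi_\psi)-m_G(\psi)\,d_n(\nu)
=\frac1{m_G(A_n)}\iint\big(1_{A_n}(g)-1_{A_n}(y_G)\big)\,\psi(y_G-g)\,d\nu(y)\,dm_G(g)\ .
\]
Let $K\supseteq\supp(\psi)$ be compact and symmetric. Where the integrand is non-zero, $y_G-g\in K$ and exactly one of $g,y_G$ lies in $A_n$, so that $g\in\partial^KA_n$. For such $g$ the inner integral has modulus at most $(S_{-g}\nu)(\psi)\leqslant\sup N_\psi$. Now use $m_G(\partial^KA_n)=o(m_G(A_n))$.
\end{proof}

\section{Monotonicity and genericity: Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

Let $\nu\leqslant\nuW(\hx)$ and write $Q_n=Q_{n,\nu}$. If $c\in\cC$ and if $F:[0,\infty)\to\R$ is continuous and non-decreasing, then $F\circ N_c$ is bounded and upper semicontinuous by Lemma~\ref{lem:usc}a. As $S_{-g}\nu\leqslant\nuW(\hT_{-g}\hx)$, inequality \eqref{eq:portmanteau} yields
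\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}Q_n(F\circ\phi_c)\leqslant\limsup_{n\to\infty}m_{n,\hx}(F\circ N_c)\leqslant m_\hX(F\circ N_c)=Q(F\circ\phi_c)\ .
\end{equation}
For $\psi\in C_c^+(G)\setminus\{0\}$, the two lemmas give
\begin{equation}\label{eq:defect}
Q_n(\phi_\psi)-Q(\phi_\psi)=m_G(\psi)\,\big(d_n(\nu)-D\big)+o(1)\ .
\end{equation}
Together with \eqref{eq:upper} for $F(t)=t$, this shows that $\limsup_nd_n(\nu)\leqslant D$.

\medskip\noindent
``(i) $\Rightarrow$ (ii)''\; Given $c\in C_c^+(G\times H)$, choose $\psi\in C_c^+(G)\setminus\{0\}$ with $\psi\geqslant c$. Then $\psi-c\in\cC$, and \eqref{eq:split} reads
\[
\phi_\psi=\phi_{\psi-c}+\big(\phi_c+e^{-\phi_c}\big)+\big(-e^{-\phi_c}\big)\ .
\]
Integrate this against $Q_n-Q$. The left hand side tends to $0$ by (i) and \eqref{eq:defect}. The functions $t$, $t+e^{-t}$ and $-e^{-t}$ are non-decreasing on $[0,\infty)$, so by \eqref{eq:upper} each of the three terms on the right has upper limit at most $0$. Hence each of them tends to $0$. In particular
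\[
Q_n(e^{-\phi_c})\to Q(e^{-\phi_c})\qquad\text{for all }c\in C_c^+(G\times H)\ .
\]
The continuous functions $e^{-\phi_c}$ include the constant $1$, are closed under products and separate the points of the compact space $\DW$. By the Stone--Weierstrass theorem their span is dense in $C(\DW)$, so $Q_n\to Q$ weakly.

\medskip\noindent
``(ii) $\Rightarrow$ (iii)''\; The map $\piG_*$ is continuous on $\DW$, commutes with $S$ and sends $Q$ to $Q^G$.

\medskip\noindent
``(iii) $\Rightarrow$ (i)''\; Testing (iii) against the continuous function $\mu\mapsto\mu(\psi)$ on the compact set $\piG_*(\DW)$ shows that the left hand side of \eqref{eq:defect} tends to $0$.\qed

\section{Hulls, spectra and patterns}\label{sec:hulls}

In this section $\psi\in C_c^+(G)$ satisfies $m_G(\psi)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
a) As $Q_{n,S_g\nu}=Q_{n,\nu}\circ S_g^{-1}$ and $Q$ is invariant, translates of generic configurations are generic. So $\hXmax$ is invariant by Theorem~\ref{thm:generic}. By Lemma~\ref{lem:count}, $d_n(\nuW(\hx))=m_{n,\hx}(N_\psi)+o(1)$. For tempered $(A_n)_n$, the ergodic theorem for the action $g\mapsto\hT_{-g}$ shows that this tends to $m_\hX(N_\psi)=D$ almost everywhere.

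b) The closed set $\MW(\hx)$ carries all $Q_{n,\nuW(\hx)}$, and hence their weak limit $Q$. The set $\supp(Q)$ is closed and invariant, so it contains $\MW(\hx)$ once it contains $\nuW(\hx)$. Its preimage under $\nuW$ has Haar measure $Q(\supp(Q))=1$. If $\hz\in C_W$, the preimage of any open neighbourhood of $\nuW(\hz)$ is a neighbourhood of $\hz$ and so has positive Haar measure. Thus $\nuW(\hz)\in\supp(Q)$. All of this applies word for word to $\nuWG$ and $Q^G$.

c) The Borel set $Z=\nuW^{-1}\{\0\}$ is invariant. It does not have full measure, since $m_\hX(N_\psi)=D>0$, so it is a null set by ergodicity. By Lemma~\ref{lem:usc}, $\nuW$ is an equivariant Borel bijection from $\hX\setminus Z$ onto the Borel set $\{\nu\in\MW\setminus\{\0\}:\nuW(\hat\pi(\nu))=\nu\}$, with continuous inverse $\hat\pi$. As it sends $m_\hX$ to $Q$, it is an isomorphism. The map $\nuWG$ is a factor map by the definition of $Q^G$.

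The characters of $\hX$ form an orthonormal basis of eigenfunctions in $L^2(m_\hX)$. Composition with $\nuWG$ identifies $L^2(Q^G)$ with a closed invariant subspace $E$ of $L^2(m_\hX)$, so every eigenvalue of the factor is one of the torus. The orthogonal projection onto $E$ commutes with the action. It therefore maps each character to zero or to an eigenfunction, and these images span a dense subspace of $E$. This is pure point spectrum. The eigenvalues form a group because the factor is ergodic.

Finally, for $\hx\in\hXmax$ both hulls are invariant sets of full Mirsky measure by b). Restricting to them does not change the measure theoretic systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Let $V$ be the intersection and $V'$ the union of the compact sets $W-\ell_H$, $\ell\in\LL_1$. We have $y+\LL_1\subseteq\supp(\nuW(\hx))$ if and only if $y\in\hx$ and $y_H\in V$. So the quotient in the theorem is $d_n(\nu_V(\hx))$. The count in $G$ is the same, because $\piG$ maps $\hx$ bijectively onto a coset of $\piG(\LL)$.

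As $\LL$ has only finitely many points in any compact set and projects injectively to $G$, there is a zero neighbourhood $U\subseteq G$ with $\LL\cap((U-U)\times(V'-V'))\subseteq\{0\}$. Then each $\hz\in\hX$ has at most one point in $U\times V'$. Choose $\psi$ with support in $U$, and consider the continuous function $\Phi(\nu):=\min_{\ell\in\LL_1}(S_{-\ell_G}\nu)(\psi)$ on $\DW$. For all $\hz\in\hX$,
\[
\Phi(\nuW(\hz))=\min_{\ell\in\LL_1}\sum_{y\in\hz}\psi(y_G)\,1_W(y_H+\ell_H)=\sum_{y\in\hz}\psi(y_G)\,1_V(y_H)=\phi_\psi(\nu_V(\hz))\ ,
\]
since only a point in $U\times V'$ can contribute to the sums. Theorem~\ref{thm:generic} for the window $W$, combined with Lemmas~\ref{lem:count} and~\ref{lem:usc}a for the window $V$, now gives
\[
d_n(\nu_V(\hx))=Q_{n,\nuW(\hx)}(\Phi)+o(1)\;\longrightarrow\;Q(\Phi)=\dL\cdot m_H(V)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
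By compactness $\MWG=\piG_*(\MW)$, so Theorem~\ref{thm:generic} and Lemma~\ref{lem:count} apply to all points of both spaces.

a) The ergodic theorem, applied to a countable dense set of continuous functions, shows that $P$-a.e.\ $\nu$ is generic for $P$. By Lemma~\ref{lem:count}, such a $\nu$ has density $D_P=\int\mu(\psi)\,dP(\mu)$. By Theorem~\ref{thm:generic}, $D_P\leqslant D$, with equality if and only if $\nu$ is generic for the Mirsky measure.

b) Let $\nu=\lim_k\nuW(\hx_k)$, where we may assume that $\hx_k\to\hx$. The function $L(\hz):=\sum_{y\in\hz}\psi(y_G)1_{\inn(W)}(y_H)$ satisfies $0\leqslant L\leqslant N_\psi$. As in Lemma~\ref{lem:usc}a, it is lower semicontinuous with integral $\dL\cdot m_H(\inn(W))=D$. Hence $(S_{-g}\nu)(\psi)=\lim_kN_\psi(\hT_{-g}\hx_k)\geqslant L(\hT_{-g}\hx)$, and \eqref{eq:portmanteau} for $u=-L$ together with Lemma~\ref{lem:count} gives $\liminf_nd_n(\nu)\geqslant D$. By Theorem~\ref{thm:generic}, every point of either space is generic for its Mirsky measure. For invariant $P$ and continuous $f$ we have $P(f)=\int Q_{n,\nu}(f)\,dP(\nu)$, and dominated convergence finishes the proof.
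\end{proof}

\section{Outlook}

The proof in Section~\ref{sec:generic} also gives information below maximal density. For all $\nu\in\DW$ and $c\leqslant\psi$ as chosen there, \eqref{eq:split}, \eqref{eq:upper} and \eqref{eq:defect} show that every limit point of $Q_{n,\nu}(e^{-\phi_c})-Q(e^{-\phi_c})$ lies between $0$ and $m_G(\psi)\,(D-\liminf_nd_n(\nu))$. So the density defect controls the distance from genericity. On the other hand, the method depends on semicontinuity. It does not apply to the Mirsky measure of a general Borel window, for which we refer to \cite{KRS,S20}.

\end{document}
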